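\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\lv}{\mathfrak{v}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ad}{\mathrm{Ad}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\title[Harmonic spheres and Bruhat cells]{Harmonic spheres in outer symmetric spaces and Bruhat cells: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using only the Iwasawa and Bruhat decompositions of the algebraic loop group, we give a short proof of Correia and Pacheco's classification of harmonic two-spheres in outer symmetric spaces and of their Weierstrass representation. No Morse theory is needed, and the normalization is carried out in a single step.
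\end{abstract}

\maketitle

\section{Introduction}

Uhlenbeck \cite{Uh} encoded a harmonic map $\varphi$ from a simply connected Riemann surface into a compact Lie group $G$ by a holomorphic curve $\Phi$ of based loops, an \emph{extended solution}, from which $\varphi$ is read off at $\lambda=-1$. On the two-sphere these loops can be taken to be algebraic. Burstall and Guest \cite{BG} sorted such curves according to the unstable manifolds $U_\xi$ of the energy functional. They showed that multiplication by a constant loop brings the label $\xi$ into a finite set of \emph{canonical elements}, expressed $\Phi$ through meromorphic functions, and did the same for inner symmetric spaces.

For a symmetric space with outer involution $\sigma$, the relevant extended solutions are those fixed by an involution $T_\sigma$ of the loop group. Eschenburg, Mare and Quast \cite{EMQ} adapted the Morse theory to this setting. Correia and Pacheco \cite{CP} then dealt with two remaining difficulties: $T_\sigma$-invariance does not determine the target, and normalization may destroy the invariance. Their main result \cite[\S4.2.3]{CP} classifies the harmonic maps by pairs $(\zeta,\tau)$, consisting of a canonical element and a modified involution, and it is accompanied by a Weierstrass formula \cite[Theorem 17]{CP}.

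Their proof, the only one we know of, locates $\Phi$ and its target by means of the gradient flow and the results of \cite{EMQ}. It normalizes $\Phi$ with the bundle morphisms $U_\xi\to U_{\xi'}$ of \cite{CP2}, which must be shown to preserve harmonicity and invariance, and with a formula for the derivative of the resulting harmonic map. A further conjugation restores the invariance. The Weierstrass formula comes last and is deduced from that of \cite{BG}.

In the present paper we prove the same theorem without these tools. We quote two textbook decompositions of the loop group (Theorem \ref{loops}), which involve neither involutions nor harmonic maps. We also quote Uhlenbeck's theorem, which is needed only to know that harmonic two-spheres have finite uniton number.

The strategy is to obtain the Weierstrass formula first, and to derive each symmetry from a uniqueness statement. We replace the $U_\xi$ by the smaller Bruhat cells, in which a loop has unique coordinates $(\xi,C)$. The coordinates of a $T_\sigma$-invariant loop are then invariant. This is the Weierstrass formula, and scaling $C$ to zero identifies the target (Theorem \ref{weier}). To pass from $\xi$ to $\zeta$, we factor the single loop $\exp C(z_0)\,\gamma_{\xi-\zeta}$. Its unitary factor normalizes $\Phi$, and the uniqueness of that factor yields both $\tau$ and the isometry between the two targets (Proposition \ref{norm}). The classification, Theorem \ref{main}, follows.

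Several ingredients are borrowed. Section \ref{groups} is the argument of \cite{BG}, applied to cells. The description by a nilpotent potential is found in \cite{BG} and in Guest's survey \cite{Gu}, and Dorfmeister and Wang \cite{DW} normalize it at a base point for inner symmetric spaces. The loop $\gamma_{\xi-\zeta}$ comes from the normalizations in \cite{BG,CP2,CP}. Twisting the Iwasawa decomposition by uniqueness is standard \cite{DPW}, and so is taking the fixed points of an involution cell by cell (see, for instance, \cite{Mi}). What we add is the way these devices are combined in the outer case.

\section{Groups of algebraic loops}

Let $G\subset U(d)$ be a compact connected semisimple Lie group with identity $e$ and Lie algebra $\g$, with the metric given by the Killing form. All loops will be \emph{algebraic}, that is, Laurent polynomials in $\lambda$. We write $\Lambda G^\C$ for the group of such loops in $G^\C$ and $\Lambda^+G^\C$ for the subgroup of polynomial ones. The loops which map $S^1$ into $G$ form the group $\Lambda G$, and $\Omega G=\{\gamma\in\Lambda G\,|\,\gamma(1)=e\}$.

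Fix a maximal torus $T$, with Lie algebra $\lt$, and a closed Weyl chamber $\W\subset\lt$. Let $\n$ be the sum of the positive root spaces, and put
$$\I(G)=\{\xi\in\lt\,|\,\exp2\pi\xi=e\},\qquad \I'(G)=\I(G)\cap\W .$$
If $\xi\in\g$ and $\exp2\pi\xi=e$, define $\gamma_\xi(e^{\mathrm it})=\exp t\xi$. Then $\Ad\gamma_\xi$ is multiplication by $\lambda^j$ on the $j\mathrm i$-eigenspace $\g^\xi_j\subset\g^\C$ of $\mathrm{ad}\,\xi$. We use the nilpotent Lie algebras
$$\n_\xi=\bigoplus_{j>0}\g_j^\xi,\qquad \lu^0_\xi=\bigoplus_{0\le i<j}\lambda^i\g_j^\xi,\qquad \lv_\xi=\{C\in\lu^0_\xi\,|\,C(0)\in\n\}.$$
For $\xi\in\I'(G)$ we have $\n_\xi\subset\n$, and so $\lv_\xi=\lu^0_\xi$. Finally, let
$$\B=\{b\in\Lambda^+G^\C\,|\,b(0)\in\exp(\mathrm i\lt\oplus\n)\},$$
and let $X_r$ be the set of loops in $\Omega G$ involving only powers $\lambda^i$ with $|i|\le r$.

\begin{thm}\label{loops}(\cite[Chapter 8]{PS}; see also \cite[Chapter XIII]{Ku}.)
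\begin{enumerate}
\item[a)] \emph{Iwasawa decomposition.} Each element of $\Lambda G^\C$ is uniquely a product $Fb$ with $F\in\Lambda G$ and $b\in\B$, and the factors depend smoothly on parameters. Hence $\Omega G\cong\Lambda G^\C/\Lambda^+G^\C$, and $\Lambda G^\C$ acts on $\Omega G$. We denote this action by a dot. For $F\in\Lambda G$ it is $F\cdot\gamma=F\gamma F(1)^{-1}$.
\item[b)] \emph{Bruhat decomposition.} The orbits $U_\xi(G)=\Lambda^+G^\C\cdot\gamma_\xi$, with $\xi\in\I'(G)$, partition $\Omega G$. So do the \emph{cells} $\B\cdot\gamma_\xi$, with $\xi\in\I(G)$.
\item[c)] The map $\gamma\mapsto\gamma\,\C^d[\lambda]/\lambda^r\C^d[\lambda]$ embeds $X_r$ as a projective subvariety of a Grassmannian. It is a union of finitely many cells. Each of these is a locally closed subvariety, and $C\mapsto\exp C\cdot\gamma_\xi$ is an isomorphism of varieties $\lv_\xi\to\B\cdot\gamma_\xi$.
\end{enumerate}
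\end{thm}

\section{Harmonic spheres in Lie groups}\label{groups}

\subsection{Extended solutions}
Let $M$ be a connected Riemann surface with local coordinate $z$. Discrete subsets of $M$ are understood to be closed. By an \emph{extended solution} we mean a smooth map $\Phi:M\to\Omega G$, with values in some $X_r$, such that
\begin{equation}\label{ext}
\Phi^{-1}\Phi_z=\tfrac12(1-\lambda^{-1})\,\varphi^{-1}\varphi_z,\qquad\text{where }\varphi=\Phi_{-1}:=\Phi|_{\lambda=-1}.
\end{equation}
The map $\varphi$ is then harmonic. It determines $\Phi^{-1}d\Phi$, so $\Phi$ is determined by $\varphi$ and its value at one point. The harmonic maps of \emph{finite uniton number} are the left translates of such maps $\varphi$. This class is also stable under right translations, since $\Phi$ may be conjugated by a constant. It contains every harmonic map $S^2\to G$ \cite{Uh,Se}.

Let $\Psi:M\to\Lambda G^\C$ be smooth and of bounded degree. Then $\Phi=\Psi\cdot e$ is an extended solution if and only if
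\begin{equation}\label{poles}
\lambda\Psi^{-1}\Psi_z\ \text{ and }\ \Psi^{-1}\Psi_{\bar z}\ \text{ have no pole at }\lambda=0
\end{equation}
(cf.\ \cite[Proposition 1.4]{BG}). Indeed, \eqref{poles} is unaffected when $\Psi$ is multiplied on the right by a map into $\Lambda^+G^\C$, so we may take $\Psi=\Phi$. Since $\Phi^{-1}d\Phi$ is real on $S^1$, \eqref{poles} then says that $\Phi^{-1}\Phi_z$ involves only $\lambda^{-1}$ and $\lambda^0$. As $\Phi_1=e$, this is \eqref{ext}. In particular, $F\cdot\Phi$ is an extended solution whenever $\Phi$ is one and $F$ is a constant loop.

\subsection{Weierstrass representation}

\begin{lem}\label{cell}
Let $\Phi$ be an extended solution. There are a unique $\xi\in\I(G)$ and a unique meromorphic $C:M\to\lv_\xi$ such that $\Phi=\exp C\cdot\gamma_\xi$ off a discrete set $D$ containing the poles of $C$.
\end{lem}
\begin{proof}
The map $\Phi:M\to X_r$ is holomorphic, because $\Phi^{-1}\Phi_{\bar z}$ preserves $\C^d[\lambda]$. Some cell $Z=\B\cdot\gamma_\xi$ has uncountable preimage. The preimages of $\overline Z$ and of $\overline Z\setminus Z$ are analytic subsets of $M$, so the first is $M$ and the second is a discrete set $D$. The coordinates $Z\to\lv_\xi$ are rational functions on $\overline Z$ which are regular on $Z$. Their composition $C$ with $\Phi$ is therefore meromorphic, and holomorphic off $D$. Uniqueness is part of Theorem \ref{loops}.
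\end{proof}

We call $(\xi,C)$ the \emph{coordinates} of $\Phi$. Now take any $\xi\in\I(G)$ and any holomorphic $C:M\setminus D\to\lu^0_\xi$, and put $A=\exp C$. The $(1,0)$-form $A^{-1}dA$ takes values in $\lu^0_\xi$, and $\Ad\gamma_\xi^{-1}$ maps $\lu_\xi^0$ into $\lambda^{-1}\n_\xi[\lambda^{-1}]$. By \eqref{poles} with $\Psi=A\gamma_\xi$, the map $A\cdot\gamma_\xi$ is an extended solution if and only if
\begin{equation}\label{pot}
\gamma_\xi^{-1}(A^{-1}dA)\gamma_\xi=\lambda^{-1}\eta
\end{equation}
for a form $\eta$ independent of $\lambda$. This form, the \emph{potential}, takes values in $\n_\xi$.

\section{Harmonic spheres in outer symmetric spaces}

\subsection{Symmetric spaces and Cartan embeddings}
Let $\sigma$ be an involution of $G$, extended holomorphically to $G^\C$, and let $\g=\lk_\sigma\oplus\lm_\sigma$ be its $\pm1$-eigenspace decomposition. The group $G$ acts isometrically on
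$$P^\sigma=\{p\in G\,|\,\sigma(p)=p^{-1}\}\qquad\text{by}\qquad g\cdot_\sigma p=gp\,\sigma(g)^{-1}.$$
If $\xi\in\lk_\sigma$ and $\exp2\pi\xi=e$, then $\exp\pi\xi\in P^\sigma$, and we write $P^\sigma_\xi$ for its connected component. The following facts are elementary (compare \cite[Proposition 6]{CP}).

\begin{lem}\label{comp}
\begin{enumerate}
\item[a)] The component of $p\in P^\sigma$ is totally geodesic in $G$. It is the orbit of $p$, and is isomorphic to $G/G^\theta$, where $\theta=\Ad p\circ\sigma$.
\item[b)] Every component is of the form $P_\xi^\sigma$.
\item[c)] If $\xi,\zeta\in\I(G)\cap\lk_\sigma$, $s=\exp\pi(\xi-\zeta)$ and $\tau=\Ad s\circ\sigma$, then $\tau$ is an involution and $P^\tau_\zeta=sP^\sigma_\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
a) The set $P^\sigma$ is the fixed set of the isometry $g\mapsto\sigma(g)^{-1}$, so it is totally geodesic, with tangent space $\lm_\theta\,p$ at $p$. The vectors $(Y-\theta Y)p$ tangent to the orbit fill this space. Hence the orbits are open, and they are the components. The stabilizer of $p$ is $G^\theta$.

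b) Let $t\mapsto\exp t\xi$, $0\le t\le\pi$, be a shortest geodesic from $e$ to the component, ending at $p$. It meets the component orthogonally, so $\theta\xi=\xi$. Since $\Ad p$ fixes $\xi$, so does $\sigma$. Then $p=\sigma(p)=p^{-1}$, that is, $\exp2\pi\xi=e$.

c) We have $\sigma(s)=s=s^{-1}$. Thus $\tau^2=\mathrm{id}$ and $\tau(sp)=\sigma(p)s$, which gives $P^\tau=sP^\sigma$. Moreover $s\exp\pi\xi=\exp\pi\zeta$.
\end{proof}

\emph{From now on $\sigma$ preserves $\lt$ and $\W$}, and hence $\n$. It permutes the simple roots by an involution $\varrho$ of the Dynkin diagram. Let $H_1,H_2,\ldots\in\lt$ be the dual basis of the simple roots, $\alpha_i(H_j)=\mathrm i\delta_{ij}$. The sums of the $H_j$ over the orbits of $\varrho$ form a basis $\zeta_1,\ldots,\zeta_k$ of $\lt\cap\lk_\sigma$.

\subsubsection{Outer symmetric spaces}
We say that $\sigma$ is the \emph{fundamental outer involution} $\sigma_\varrho$ if $\varrho\ne\mathrm{id}$ and $\sigma X_\alpha=X_{\varrho(\alpha)}$ for some choice of simple root vectors $X_\alpha$. By Murakami's classification \cite{Mu}, every outer involution of a simple $\g$ is conjugate to some $\sigma_\varrho$ or to some $\Ad(\exp\pi\zeta_i)\circ\sigma_\varrho$. By Lemma \ref{comp}, the corresponding symmetric space is a component of $P^{\sigma_\varrho}$, provided in the second case that $\zeta_i\in\I(G)$. This is the setting of \cite{CP}. For the cases with $\zeta_i\notin\I(G)$, see Remark \ref{other}.

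\begin{lem}\label{chamber}
If $\sigma=\sigma_\varrho$, every element of $\lk_\sigma$ is conjugate under $G^\sigma$ to an element of $\W$.
\end{lem}
\begin{proof}
The element $H=\zeta_1+\dots+\zeta_k$ is regular in $\g$. So $\lt\cap\lk_\sigma$ is maximal abelian in $\lk_\sigma$, and every element of $\lk_\sigma$ is conjugate to one in the Weyl chamber of $\lk_\sigma$ containing $H$. For a simple root $\alpha$, the nonzero vector $X_\alpha+X_{\varrho(\alpha)}\in\lk_\sigma^\C$ shows that $\alpha$ restricts to a root of $\lk_\sigma$. As $\alpha(H)/\mathrm i>0$, we have $\alpha/\mathrm i\ge0$ on that chamber.
\end{proof}

\subsection{Harmonic spheres in symmetric spaces}
The automorphism $\hat\sigma(g)(\lambda)=\sigma(g(-\lambda))$ of $\Lambda G^\C$ preserves $\Lambda G$, $\Lambda^+G^\C$ and $\B$. It induces on $\Omega G$ the involution
$$T_\sigma(\gamma)(\lambda)=\sigma\big(\gamma(-\lambda)\gamma(-1)^{-1}\big),$$
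which satisfies
\begin{equation}\label{equiv}
T_\sigma(g\cdot\gamma)=\hat\sigma(g)\cdot T_\sigma(\gamma),\qquad T_\sigma(\gamma_\xi)=\gamma_{\sigma\xi}.
\end{equation}
If $T_\sigma(\gamma)=\gamma$, then $\gamma(-1)\in P^\sigma$. We write $U^\sigma_\xi(G)$ for the set of fixed points in $U_\xi(G)$. The next lemma is known (see \cite{EMQ} and \cite[Theorem 10]{CP}), and we include its proof.

\begin{lem}\label{exist}
Let $\varphi:M\to P^\sigma$ be harmonic of finite uniton number. For some $g\in G$, the map $g\cdot_\sigma\varphi$ has a $T_\sigma$-invariant extended solution.
\end{lem}
\begin{proof}
Fix $z_0\in M$. By Lemma \ref{comp} we may assume that $\varphi(z_0)=\gamma_\xi(-1)$ with $\xi\in\lk_\sigma$. Let $\Phi^0$ be an extended solution of a left translate of $\varphi$, and put $\Phi=\gamma_\xi\Phi^0(z_0)^{-1}\Phi^0$. Then $\Phi_{-1}=\varphi$ and $\Phi(z_0)=\gamma_\xi$. By \eqref{poles}, $T_\sigma\Phi=\hat\sigma(\Phi)\cdot e$ is also an extended solution. Its harmonic map is $\sigma(\varphi)^{-1}=\varphi$ and its value at $z_0$ is $\gamma_\xi$, so it equals $\Phi$.
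\end{proof}

\subsubsection{Weierstrass representation for invariant extended solutions}
For $\xi\in\I(G)\cap\lk_\sigma$, the fixed set of $\hat\sigma$ in $\lu^0_\xi$ is
$$(\lu^0_\xi)_\sigma=\bigoplus_{0\le 2i<j}\lambda^{2i}\,(\g^\xi_j\cap\lk_\sigma^\C)\ \oplus\bigoplus_{0<2i+1<j}\lambda^{2i+1}\,(\g^\xi_j\cap\lm_\sigma^\C).$$

\begin{thm}\label{weier}
Let $\Phi=\exp C\cdot\gamma_\xi$ be a $T_\sigma$-invariant extended solution with coordinates $(\xi,C)$. Then $\xi\in\lk_\sigma$, the meromorphic function $C$ takes values in $(\lu^0_\xi)_\sigma$, and $\Phi_{-1}$ takes values in $P^\sigma_\xi$.

Conversely, let $\xi\in\I(G)\cap\lk_\sigma$, and let $C:M\to(\lu^0_\xi)_\sigma$ be meromorphic and satisfy \eqref{pot}. Off the poles of $C$, the map $\exp C\cdot\gamma_\xi$ is a $T_\sigma$-invariant extended solution of a harmonic map into $P^\sigma_\xi$.
\end{thm}
\begin{proof}
By \eqref{equiv}, $\Phi=T_\sigma\Phi=\exp(\hat\sigma C)\cdot\gamma_{\sigma\xi}$, and $\hat\sigma$ maps $\lv_\xi$ to $\lv_{\sigma\xi}$. Coordinates are unique, so $\sigma\xi=\xi$ and $\hat\sigma C=C$.

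Whenever these two equations hold, the loops $\exp(tC(z))\cdot\gamma_\xi$, $0\le t\le1$, are fixed by $T_\sigma$. Their values at $\lambda=-1$ form a path in $P^\sigma$ from $\exp\pi\xi$ to $\Phi_{-1}(z)$. This proves the remaining assertions, using continuity at the points of $D$ in the first part.
\end{proof}

\subsubsection{Normalization of invariant extended solutions}

\begin{prop}\label{norm}
Let $\Phi$ be a $T_\sigma$-invariant extended solution with coordinates $(\xi,C)$ and potential $\eta$. Let $\zeta\in\I'(G)\cap\lk_\sigma$ be such that $\eta$ takes values in $\n_\zeta$, and put
$$s=\exp\pi(\xi-\zeta),\qquad\tau=\Ad s\circ\sigma .$$
Then there are $F\in\Lambda G$ and $h\in G$ such that the extended solution $\tilde\Phi=F^{-1}\cdot\Phi$ is $T_\tau$-invariant, maps $M\setminus D$ into $\B\cdot\gamma_\zeta$, and satisfies $\tilde\Phi_{-1}=s\,(h\cdot_\sigma\Phi_{-1})$.
\end{prop}
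\begin{proof}
Put $\delta=\xi-\zeta$ and $A=\exp C$. Fix $z_0\in M\setminus D$, and factor
\begin{equation}\label{fact}
A(z_0)\gamma_\delta=Fb,\qquad F\in\Lambda G,\quad b\in\B .
\end{equation}

\emph{The cell.} Let $B=\gamma_\delta^{-1}A(z_0)^{-1}A\,\gamma_\delta$. Then $B(z_0)=e$ and, by \eqref{pot},
\begin{equation}\label{dB}
B^{-1}dB=\lambda^{-1}\gamma_\zeta\,\eta\,\gamma_\zeta^{-1}.
\end{equation}
Since $\eta$ takes values in $\n_\zeta\subset\n$, the right-hand side is a polynomial in $\lambda$ with coefficients in $\n$. Integrate this linear equation along paths from $z_0$ in the connected surface $M\setminus D$. We find that the Laurent polynomial $B(z)$ is holomorphic at $\lambda=0$, with values in $\exp\n$. So $B(z)\in\B$. As $A\gamma_\delta=FbB$, we get
$$\tilde\Phi=F^{-1}A\gamma_\delta\cdot\gamma_\zeta=bB\cdot\gamma_\zeta\in\B\cdot\gamma_\zeta .$$

\emph{The symmetry.} By Theorem \ref{weier}, $\hat\sigma$ fixes $A(z_0)$ and sends $\gamma_\delta$ to $\gamma_\delta s$. Applying it to \eqref{fact} gives
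$$\hat\sigma(F)\,\hat\sigma(b)=Fbs=(Fs)(s^{-1}bs).$$
Both $\hat\sigma(b)$ and $s^{-1}bs$ lie in $\B$, since $s\in T$. By uniqueness of the factorization,
\begin{equation}\label{Fs}
\hat\sigma(F)=Fs .
\end{equation}
Now $T_\tau(\gamma)=s\cdot T_\sigma(\gamma)$ for every $\gamma\in\Omega G$, so \eqref{equiv} and \eqref{Fs} yield
$$T_\tau\tilde\Phi=s\,\hat\sigma(F)^{-1}\cdot\Phi=F^{-1}\cdot\Phi=\tilde\Phi.$$
At $\lambda=1$, \eqref{Fs} gives $F(-1)=\sigma(F(1))\,s$. With $h=\sigma(F(1))^{-1}$ we obtain
\[
\tilde\Phi_{-1}=F(-1)^{-1}\Phi_{-1}F(1)=s\,h\,\Phi_{-1}\,\sigma(h)^{-1}.\qedhere
\]
\end{proof}

\begin{rem}\label{sharp}
By \eqref{dB}, $\eta$ takes values in $\n_\zeta$ exactly when $B$ takes values in $\Lambda^+G^\C$, that is, when $A\cdot\gamma_{\xi-\zeta}$ is constant. This is the hypothesis of \cite[Proposition 15]{CP}.

There is also a criterion depending only on $\xi$ and $\zeta$. Let $\eta_j$ be the component of $\eta$ in $\g_j^\xi$. The form $A^{-1}dA=\sum\lambda^{j-1}\eta_j$ is fixed by $\hat\sigma$, so $\sigma\eta_j=(-1)^{j-1}\eta_j$. Equivalently, $\eta$ takes values in $\lm_\theta^\C$, where $\theta=\Ad(\exp\pi\xi)\circ\sigma$. Hence Proposition \ref{norm} applies whenever
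\begin{equation}\label{crit}
\n_\xi\cap\lm_\theta^\C\subset\n_\zeta .
\end{equation}
This recovers \cite[Proposition 16]{CP}.
\end{rem}

\subsubsection{Canonical elements}
Every element of $\I'(G)\cap\lk_\sigma$ has the form $\xi=\sum n_i\zeta_i$ with integers $n_i\ge0$. For $I\subseteq\{1,\ldots,k\}$, let $\mathfrak C_I$ be the set of those elements for which $n_i>0$ exactly when $i\in I$. Which roots are positive on $\xi\in\mathfrak C_I$ depends only on $I$, so
\begin{equation}\label{same}
\n_\xi=\n_\zeta\qquad\text{for all }\xi,\zeta\in\mathfrak C_I .
\end{equation}
As in \cite{CP}, we write $\sum n_i\zeta_i\preceq\sum n_i'\zeta_i$ if $n_i'\le n_i$ for all $i$ (note the direction). Let $m_i$ be the least positive integer with $m_i\zeta_i\in\I(G)$.

\begin{defn}\cite{CP}
An element $\sum n_i\zeta_i$ of $\mathfrak C_I$ is \emph{$\varrho$-canonical} if it is maximal in $(\mathfrak C_I,\preceq)$. It is \emph{$\varrho$-semi-canonical} if $n_i\le2m_i$ for all $i$.
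\end{defn}

\subsubsection{Classification of harmonic two-spheres}

\begin{thm}[Correia and Pacheco]\label{main}
Let $\sigma=\sigma_\varrho$ be a fundamental outer involution of $G$, and let $N$ be a component of $P^\sigma$. Let $\varphi:M\to N$ be a harmonic map of finite uniton number, for instance any harmonic map from $S^2$.
\begin{enumerate}
\item[a)] Up to the action of $G$ on $N$, the map $\varphi$ has a $T_\sigma$-invariant extended solution $\Phi$. Off a discrete set $D$, any such $\Phi$ takes values in $U^\sigma_\xi(G)$ for a unique $\xi\in\I'(G)\cap\lk_\sigma$, and $N=P^\sigma_\xi$.
\item[b)] Suppose $\xi\in\mathfrak C_I$. Take any $\zeta\in\mathfrak C_I$, and put $s=\exp\pi(\xi-\zeta)$ and $\tau=\Ad s\circ\sigma$. There are $F\in\Lambda G$ and $h\in G$ such that $\tilde\Phi=F^{-1}\Phi F(1)$ is an extended solution with
$$\tilde\Phi(M\setminus D)\subset U^\tau_\zeta(G),\qquad \tilde\Phi_{-1}=s\,(h\cdot_\sigma\varphi):M\to P^\tau_\zeta=sN .$$
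Moreover, $\tilde\Phi=\exp\tilde C\cdot\gamma_\zeta$ off $D$ for a meromorphic function $\tilde C:M\to(\lu^0_\zeta)_\tau$.
\item[c)] There are a $\varrho$-semi-canonical $\zeta'$ and a $\varrho$-canonical $\zeta$ in $\mathfrak C_I$ with $\xi\preceq\zeta'\preceq\zeta$ and $N=P^\sigma_{\zeta'}$, for which the following holds. Up to isometry and off $D$, the map $\varphi$ has an extended solution in $U^\sigma_{\zeta'}(G)$. It also has one in $U^\tau_\zeta(G)$, as in b), with
$$\tau=\Ad\big(\exp\pi(\zeta'-\zeta)\big)\circ\sigma .$$
\end{enumerate}
Thus $\varphi$ belongs to one of finitely many classes $(\zeta,\tau)$, and the class determines the target $P^\tau_\zeta\cong N$.
\end{thm}

\begin{proof}
a) Lemma \ref{exist} provides $\Phi$. Let $(\xi_1,C)$ be its coordinates, so that $\xi_1\in\lk_\sigma$ by Theorem \ref{weier}. By Lemma \ref{chamber}, there is $g\in G^\sigma$ with $\xi=\Ad(g)\xi_1\in\W$. Then
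$$g\cdot\Phi=\exp(\Ad(g)C)\cdot\gamma_\xi ,$$
and $\Ad(g)C$ takes values in $\lu^0_\xi=\lv_\xi$. So $\Phi(M\setminus D)\subset U^\sigma_\xi(G)$, and this determines $\xi$ by Theorem \ref{loops}. The extended solution $g\cdot\Phi$ is $T_\sigma$-invariant, has coordinates $(\xi,\Ad(g)C)$, and has harmonic map $g\cdot_\sigma\varphi$. Theorem \ref{weier} gives $N=P^\sigma_\xi$.

b) The potential of $g\cdot\Phi$ takes values in $\n_\xi$, which equals $\n_\zeta$ by \eqref{same}. Apply Proposition \ref{norm} to $g\cdot\Phi$, absorbing $g$ into $F$ and $h$. Lemma \ref{comp} gives $sN=P^\tau_\zeta$. The involution $\tau$ preserves $\lt$ and $\W$, so Theorem \ref{weier} applies to $\tilde\Phi$ and provides $\tilde C$.

c) Write $\xi=\sum_{i\in I}n_i\zeta_i$. Let $\zeta'=\sum_{i\in I}n_i'\zeta_i$, where $1\le n_i'\le2m_i$ and $n_i'\equiv n_i \pmod{2m_i}$. Then $\xi-\zeta'\in2\I(G)$. Hence $\zeta'$ is $\varrho$-semi-canonical, $\xi\preceq\zeta'$, and $\exp\pi\zeta'=\exp\pi\xi$. Among the finitely many elements $\zeta\in\mathfrak C_I$ with $\zeta'\preceq\zeta$, choose a maximal one. It is $\varrho$-canonical. Now apply b) to $\zeta'$, for which $s=e$, and to $\zeta$, for which $s=\exp\pi(\zeta'-\zeta)$.
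\end{proof}

\begin{rem}
Theorem \ref{weier} is the Weierstrass formula of \cite[Theorem 17]{CP}, with $\xi$ allowed to lie outside $\W$. To have $\xi\in\W$ one must permit a constant conjugation, as in the proof of a). The constant solutions $\gamma_\xi$ with $\xi\notin\W$ show that this is unavoidable.
\end{rem}

\begin{rem}\label{other}
That $\sigma$ is fundamental was used only through Lemma \ref{chamber}. For any involution $\sigma$ preserving $\lt$ and $\W$, we can move the chamber instead of $\xi_1$. For small $\varepsilon>0$, the element $\xi_1+\varepsilon(\zeta_1+\dots+\zeta_k)$ is regular and fixed by $\sigma$. Its chamber is $\sigma$-stable and contains $\xi_1$, and the proof of Theorem \ref{main} applies to this chamber with $g=e$.

In \cite{CP}, the space $N=SU(2n)/SO(2n)=P^\sigma_0$, with $\sigma$ complex conjugation, is treated separately. Here we can even keep $\W$ fixed. The set $\W\cap\lk_\sigma$ consists of the skew-symmetric matrices in block normal form with parameters $x_1\ge\dots\ge x_n\ge0$, so Lemma \ref{chamber} holds with $O(2n)$ in place of $G^\sigma$. Conjugation by an element of $O(2n)$ is an inner automorphism of $SU(2n)$ which commutes with $\sigma$ and preserves $N$. After such a conjugation of $\varphi$ and $\Phi$, Theorem \ref{main} holds as stated.
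\end{rem}

\section{Examples}

We recover two applications from \cite[\S5]{CP}.

\subsection{Real projective spaces}
Let $G=SO(2n)$ and $\sigma=\Ad s_0$, where $s_0$ is a reflection, so that $\R P^{2n-1}\cong P^\sigma_0=\{gs_0g^{-1}s_0\,|\,g\in G\}$. Let $E_1,\ldots,E_{n-1}$ generate the rotations of mutually orthogonal planes fixed pointwise by $s_0$. Then $\zeta_l=E_1+\dots+E_l$.

For a nonconstant harmonic sphere, Theorem \ref{main} gives $\xi=\sum_{j\le l}x_jE_j$ with integers $x_1\ge\dots\ge x_l>0$ and $\exp\pi\xi\in P_0^\sigma$. So $\exp(\pi\xi)s_0$ is a reflection, which forces every $x_j$ to be even. In Remark \ref{sharp} we therefore have $\theta=\sigma$. Since $\lm_\sigma$ is the standard representation of $SO(2n-1)$, we get $\n_\xi\cap\lm^\C_\sigma\subset\g_1^{\zeta_l}$, and \eqref{crit} holds with $\zeta=\zeta_l$. Hence the map lies in the class $(\zeta_l,\Ad(\exp\pi\zeta_l)\circ\sigma)$, which is \cite[Theorem 19]{CP}.

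\subsection{The space $SU(3)/SO(3)$}
The only nonzero $\varrho$-canonical element is $\zeta_1=\mathrm{diag}(\mathrm i,0,-\mathrm i)$, and $\tau$ is either $\sigma_\varrho$ or $\Ad(\exp\pi\zeta_1)\circ\sigma_\varrho$. In terms of the matrix units, $\tau X_{12}=\pm X_{23}$ and $\tau X_{13}=-X_{13}$. So the maps into $(\lu^0_{\zeta_1})_\tau$ are
$$C=a\,(X_{12}\pm X_{23})+\lambda\,c\,X_{13}.$$
This algebra is abelian, so $A^{-1}dA=dC$ and \eqref{pot} always holds. Up to isometry, every nonconstant harmonic sphere in $SU(3)/SO(3)$ therefore arises from $\exp C\cdot\gamma_{\zeta_1}$ for two rational functions $a$ and $c$, which are subject to no condition.

\end{document}
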